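\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Int}{\operatorname{Int}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Generic Insecurity of Birkhoff Billiards]{A Short Proof of Generic Insecurity for Interior Points of Birkhoff Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two points $x$ and $y$ of a billiard table form an \emph{insecure} pair if no finite set of other points meets all the billiard paths from $x$ to $y$. T.~Dauer and M.~Gerber proved that, for a $C^r$ generic table with positively curved boundary ($r\ge2$), a generic pair of points is joined by arbitrarily many billiard paths in general position, and is therefore insecure. We give a short proof of their theorem. If the boundary is a trigonometric polynomial of high degree with algebraically independent coefficients, then the reflection points of the paths have algebraically independent coordinates, and this forces general position. Such boundaries are dense, and the required openness follows from the fact that a limit of longest paths is a longest path.
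\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be a simple closed curve in the plane, and let $M=M(\sigma)$ be the compact region it encloses. A \emph{billiard path} in the table $M$ is the track of a particle that travels along straight lines and is reflected by $\sigma$ like a ray of light. Given $x,y\in M$, one may try to intercept every billiard path from $x$ to $y$ by placing obstacles at finitely many points of $M\setminus\{x,y\}$. The pair $(x,y)$ is \emph{secure} if this can be done, and \emph{insecure} otherwise. For instance, all pairs in a square are secure, while the two foci of an ellipse form an insecure pair.

Much of the work on this question concerns polygons and closed manifolds; see the survey \cite{Gut12}. T.~Monteil \cite{Mon04} found a rational polygon with an insecure pair, and E.~Gutkin \cite{Gut05} showed that the triangle, the square and the hexagon are the only regular polygons without one. For geodesics on a closed manifold of dimension at least two, M.~Gerber and W.-K.~Ku \cite{GK} proved that a given pair is insecure for a dense $G_\delta$ set of metrics.

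Our subject is the Birkhoff billiard, whose table is smooth and convex. S.~Tabachnikov \cite{Tab09} showed that the endpoints of a short strictly convex boundary arc are insecure. Interior points were treated by T.~Dauer and M.~Gerber \cite{DG}. Let $\Sigma_r$, $r\ge2$, denote the space of simple closed $C^r$ curves of positive curvature. Their main theorem \cite[Theorem 6.3]{DG} gives a dense $G_\delta$ set of curves $\sigma\in\Sigma_r$ for which a dense $G_\delta$ set of pairs in $M(\sigma)\times M(\sigma)$ are joined by arbitrarily many paths in general position. The set of curves is a countable intersection of $C^2$ open and $C^r$ dense sets. Their proof adds one path at a time, and removes each unwanted coincidence by a local change of the boundary. To control these changes it develops the theory of focusing and conjugate points for families of lines.

We prove the full theorem (Theorem \ref{thm:main}) with no local changes of the boundary, no induction on the number of paths, and no conjugate points. One choice of boundary excludes all the coincidences at once, by a count of linear equations. The argument also improves ``$C^2$ open'' to ``$C^0$ open,'' and it identifies the paths: for each $m$, any longest path with $m$ reflections will do.

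The closest earlier method is that of L.~Stojanov \cite{Sto87} and V.~Petkov and Stojanov \cite{PS87}. They used multijet transversality to show that, in a generic domain, periodic trajectories have no accidental coincidences among their reflection points. Proposition \ref{prop:independent} is an elementary algebraic counterpart of their dimension count. Algebraic independence is a standard notion of genericity, for example in the rigidity theory of frameworks \cite{Con05}, and generic algebraic tables have been studied for other purposes by M.~Weinreich \cite{Wei24}. Producing billiard paths by maximizing length goes back to Birkhoff and is also the starting point of \cite{DG}. Our last step follows the usual proof of the Kuratowski--Ulam theorem \cite[Chapter 15]{Oxt}. No result from these works is needed below.

\section{Outline of the Argument}

The reflection points of a path are called its \emph{vertices}. We take the following notion from \cite[Definition 2.1]{DG}.

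\begin{defn}\label{def:gp}
A family of billiard paths from $x$ to $y$ is in \emph{general position} if:
\begin{enumerate}
\item[(GP1)] different paths have no vertex in common;
\item[(GP2)] no path visits a vertex twice;
\item[(GP3)] each point other than $x$ and $y$ lies on at most two segments, counting all segments of all the paths;
\item[(GP4)] each path meets $x$ only at its start and $y$ only at its end.
\end{enumerate}
\end{defn}

By (GP3), a set of $k$ obstacles intercepts at most $2k$ such paths. So $(x,y)$ is insecure if it is joined by arbitrarily many paths in general position.

Suppose that $\sigma$ is a trigonometric polynomial. To say that $\sigma$ passes through a given point at a given time, with a given normal line, imposes three linear equations on its coefficients. At a vertex of a billiard path, the normal line is determined by the vertex and its two neighbors. Thus $N$ vertices impose $3N$ equations that depend on only $3N$ numbers, namely the $2N$ coordinates of the vertices and the $N$ times. If the coefficients of $\sigma$ satisfy no algebraic relation, then neither can the coordinates of the vertices (Section \ref{sec:independence}). A failure of general position would give such a relation (Section \ref{sec:paths}). This yields a dense set of good tables, and compactness and the Baire category theorem do the rest (Section \ref{sec:main}).

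\section{Notation and Preliminaries}

We identify $\R^2$ with $\C$ and write $\langle\cdot,\cdot\rangle$ for the Euclidean inner product. The \emph{coordinates} of a complex number are its real and imaginary parts. Fix an integer $r\ge2$, and let $S^1=\R/2\pi\mathbb{Z}$.

Let $\mathcal{E}_r$ be the set of counterclockwise $C^r$ embeddings $S^1\to\C$ with positive curvature. It is open in the Banach space $C^r(S^1,\C)$, so the Baire category theorem holds in it. The images of these embeddings form $\Sigma_r$, and each bounds a strictly convex table. As in \cite{DG}, the $C^k$ topology on $\Sigma_r$, $0\le k\le r$, is given by the $C^k$ distance between constant speed parametrizations, minimized over starting points. Reparametrization to constant speed is $C^r$ continuous. Hence the natural surjection $\mathcal{E}_r\to\Sigma_r$ is continuous for the $C^r$ topologies, and it takes dense sets to dense sets. We use the same letter for an embedding and its image.

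Let $x$ and $y$ be distinct points of $\Int M$. A \emph{path with $m\ge1$ vertices} is a sequence $P_0P_1\cdots P_{m+1}$, joined by segments, with $P_0=x$, $P_{m+1}=y$ and $P_1,\dots,P_m\in\partial M$. Each index $k\in\{1,\dots,m\}$ is a \emph{visit} to the vertex $P_k$, with \emph{neighbors} $P_{k-1}$ and $P_{k+1}$. The path is a billiard path exactly when consecutive points are distinct and, at each visit to a vertex $Q$ with neighbors $A$ and $B$,
\begin{equation}\label{eq:reflection}
u=\frac{A-Q}{|A-Q|}+\frac{B-Q}{|B-Q|}
\quad\text{is a nonzero normal to $\sigma$ at $Q$.}
\end{equation}
Since $\partial M$ is compact, some path with $m$ vertices has maximal length. We call any such path a \emph{longest $m$-path}. The following fact is classical.

\begin{lem}\label{lem:longest}
Every longest $m$-path is a billiard path.
\end{lem}

\begin{proof}
A vertex $Q$ with neighbors $A$ and $B$ maximizes $f(Z)=|A-Z|+|Z-B|$ on $\partial M$. The boundary is not contained in the segment $AB$, so $f(Q)>|A-B|$ and $Q$ is not on that segment. Thus $Q\ne A,B$ and $u\ne0$. The gradient of $f$ at $Q$ is $-u$, and at a maximum it is normal to $\sigma$.
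\end{proof}

It is convenient to work with a condition that is stronger than general position and visibly open.

\begin{defn}
The \emph{list} of a finite, nonempty family of paths consists of $x$, $y$, and one entry for each visit to a vertex. It is \emph{scattered} if:
\begin{enumerate}
\item[(S1)] no three entries lie on a line (in particular, the entries are distinct);
\item[(S2)] no three lines joining three disjoint pairs of entries have a common point in the projective plane.
\end{enumerate}
\end{defn}

Writing $\widehat P=(\Re P,\Im P,1)\in\R^3$, these conditions say that the finitely many determinants
\begin{equation}\label{eq:determinants}
\det(\widehat A_1,\widehat A_2,\widehat A_3),\qquad
\det(\widehat A_1\times\widehat B_1,\ \widehat A_2\times\widehat B_2,\ \widehat A_3\times\widehat B_3),
\end{equation}
formed from entries in different positions of the list, are nonzero. A list close enough to a scattered list is therefore scattered.

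\begin{lem}\label{lem:scattered}
Billiard paths with a scattered list are in general position.
\end{lem}

\begin{proof}
By (S1), the entries are distinct, and an entry lies on a segment only if it is an endpoint of that segment. This gives (GP1), (GP2) and (GP4), and shows that a vertex lies on just two segments. Also by (S1), two segments with a common endpoint meet nowhere else. So three segments through a point outside the list would have six distinct endpoints, which (S2) forbids. This gives (GP3).
\end{proof}

\section{Algebraic Independence of the Vertices}\label{sec:independence}

In this section and the next we fix distinct points $x,y\in\C$. Let $K\subset\R$ be the countable field generated by their coordinates. Recall that real numbers are \emph{algebraically independent over $K$} if they are not a zero of any nonzero polynomial with coefficients in $K$. We use the basic property of transcendence degree \cite[Chapter VIII, \S1]{Lang} in the following form:
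\begin{enumerate}
\item[(T)] If $a_1,\dots,a_D$ are algebraically independent over $K$, and each is algebraic over $K(b_1,\dots,b_D)$, then $b_1,\dots,b_D$ are algebraically independent over $K$.
\end{enumerate}

\begin{defn}
A curve $\sigma\in\mathcal{E}_r$ is \emph{free of degree $d$} for $(x,y)$ if
\[
\sigma(t)=\sum_{j=-d}^{d}c_je^{ijt},
\]
where the $4d+2$ coordinates of $c_{-d},\dots,c_d$ are algebraically independent over $K$.
\end{defn}

\begin{lem}\label{lem:dense}
For every $N$, the free curves of degree at least $N$ are dense in $\mathcal{E}_r$.
\end{lem}

\begin{proof}
Trigonometric polynomials are dense in $C^r(S^1,\C)$ by Fej\'er's theorem. Given one in $\mathcal{E}_r$, add zero coefficients so that $d\ge N$. Then change the $4d+2$ coordinates slightly, one at a time. At each step, avoid the countably many numbers that are algebraic over the field generated by $K$ and the earlier choices.
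\end{proof}

\begin{prop}\label{prop:independent}
Let $\sigma$ be free of degree $d$, with $x,y\in\Int M(\sigma)$. Let $Q_1,\dots,Q_N$ be the distinct vertices of a finite family of billiard paths from $x$ to $y$. If $N\le d$, then the $2N$ coordinates of $Q_1,\dots,Q_N$ are algebraically independent over $K$.
\end{prop}

\begin{proof}
Write $Q_k=\sigma(t_k)$. Choose one visit to each $Q_k$, and let $u_k\neq0$ be the corresponding vector \eqref{eq:reflection}. Let $F$ be the field of real numbers that are algebraic over the field generated by $K$ and the $3N$ numbers
\begin{equation}\label{eq:generators}
\Re Q_k,\quad \Im Q_k,\quad \cos t_k\qquad(1\le k\le N).
\end{equation}
Then $F$ contains $\sin t_k$, and hence the coordinates of every $e^{ijt_k}$. It also contains the coordinates of $u_k$, because the neighbors of $Q_k$ are among $x,y,Q_1,\dots,Q_N$. Therefore
\begin{equation}\label{eq:system}
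\sigma(t_k)=Q_k,\qquad\langle\sigma'(t_k),u_k\rangle=0\qquad(1\le k\le N)
\end{equation}
is a system of $3N$ linear equations over $F$, satisfied by the $D=4d+2$ coordinates of the coefficients $c_j$.

This system has rank $3N$. Indeed, as the $c_j$ range over $\C$, we have $\sum c_je^{ijt}=e^{-idt}p(e^{it})$, where $p$ ranges over all complex polynomials of degree at most $2d$. The points $e^{it_k}$ are distinct and $2N\le2d+1$. By Hermite interpolation, the values of $p$ and $p'$ at these points can be prescribed arbitrarily. So can the values of $\sum c_je^{ijt}$ and its derivative at $t_1,\dots,t_N$, and hence so can the left sides of \eqref{eq:system}.

By Cramer's rule, $3N$ of the $D$ coordinates are thus affine functions, with coefficients in $F$, of the remaining $D-3N$. These remaining coordinates and the numbers \eqref{eq:generators} make up $D$ numbers $b_1,\dots,b_D$, and all $D$ coordinates are algebraic over $K(b_1,\dots,b_D)$. By (T), the numbers $b_1,\dots,b_D$ are algebraically independent over $K$. They include the coordinates of $Q_1,\dots,Q_N$.
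\end{proof}

\section{Paths in General Position on a Free Table}\label{sec:paths}

This section is devoted to the following statement.

\begin{thm}\label{thm:free}
Let $\sigma$ be free of degree $d$, with $x,y\in\Int M(\sigma)$. If $\gamma_1,\dots,\gamma_n$ are distinct billiard paths from $x$ to $y$ with at most $d$ vertices in all, then their list is scattered.
\end{thm}

We assume these hypotheses for the rest of the section, and denote the distinct vertices by $Q_1,\dots,Q_N$. Proposition \ref{prop:independent} can be restated as follows.
\begin{enumerate}
\item[$(*)$] A polynomial equation with integer coefficients that holds for the coordinates of $x,y,Q_1,\dots,Q_N$ still holds when $Q_1,\dots,Q_N$ are moved to arbitrary positions in the plane, with $x$ and $y$ kept fixed.
\end{enumerate}

\begin{lem}\label{lem:neighbors}
Any two visits to the same vertex have the same unordered pair of neighbors.
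\end{lem}

\begin{proof}
Let the vertex be $Q$, and let the two pairs of neighbors be $A,B$ and $A',B'$. None of these four points is $Q$. Unit complex numbers $a,b$ satisfy $(a+b)^2=|a+b|^2ab$. So by \eqref{eq:reflection}, both $(Q-A)(Q-B)$ and $(Q-A')(Q-B')$ are positive multiples of the square of the unit normal at $Q$. Hence
\[
\Im\Bigl[(z-A)(z-B)\,\overline{(z-A')(z-B')}\Bigr]=0
\]
at $z=Q$. Moving $Q$ alone, we see from $(*)$ that this holds for every $z\in\C$. The rational function
\[
\frac{(z-A)(z-B)}{(z-A')(z-B')}
\]
thus takes only real values, and so it is constant. Its numerator and denominator therefore have the same roots.
\end{proof}

\begin{lem}\label{lem:once}
Each vertex is visited only once by the whole family.
\end{lem}

\begin{proof}
Let $P_0\cdots P_{m+1}$ and $P'_0\cdots P'_{m'+1}$ be paths of the family, possibly the same one, with a common vertex $P_k=P'_l$. By Lemma \ref{lem:neighbors}, there is a sign $\epsilon=\pm1$ with $P_{k+1}=P'_{l+\epsilon}$ and $P_{k-1}=P'_{l-\epsilon}$. If $P_{k+1}$ is again a vertex, the two visits to it share the neighbor $P_k=P'_l$. The lemma then gives $P_{k+2}=P'_{l+2\epsilon}$. Continuing in both directions, we obtain
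\[
P_{k+s}=P'_{l+\epsilon s}\qquad(-k\le s\le m+1-k).
\]
Since $x$ and $y$ are distinct interior points, $x$ occurs in the second sequence only as $P'_0$, and $y$ only as $P'_{m'+1}$. Taking $s=-k$ gives $l=\epsilon k$, so $\epsilon=1$ and $l=k$. Taking $s=m+1-k$ gives $m'=m$. The two paths are thus the same, and so are the two visits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
By Lemma \ref{lem:once}, the list is $x,y,Q_1,\dots,Q_N$, without repetitions. By $(*)$, it is enough to show that each determinant in \eqref{eq:determinants} can be made nonzero by moving the vertices.

Among any three entries there is a vertex, and it can be moved off the line through the other two. This proves (S1). Among any three disjoint pairs of entries, one pair consists of two vertices. The other two pairs span different lines by (S1), and these lines meet in a single point of the projective plane. The two vertices can be moved so that they span a line missing this point. This proves (S2).
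\end{proof}

\section{The Main Result: Generic Insecurity}\label{sec:main}

For $n\ge1$, let $\mathcal{U}_n$ be the set of triples $(\sigma,x,y)\in\Sigma_r\times\C\times\C$ with the following property: $x$ and $y$ are distinct points of $\Int M(\sigma)$, and whenever $\gamma_m$ is a longest $m$-path from $x$ to $y$ for each $m=1,\dots,n$, the list of $\gamma_1,\dots,\gamma_n$ is scattered. Longest paths need not be unique, and the condition is imposed on every choice of them.

\begin{lem}\label{lem:open}
The set $\mathcal{U}_n$ is open when $\Sigma_r$ has the $C^0$ topology.
\end{lem}

\begin{proof}
Suppose that triples $(\sigma_k,x_k,y_k)\notin\mathcal{U}_n$ converge to $(\sigma,x,y)\in\mathcal{U}_n$. Parametrize the curves so that $\sigma_k\to\sigma$ uniformly. For large $k$, the points $x_k$ and $y_k$ are distinct, and a comparison of winding numbers shows that they lie in $\Int M(\sigma_k)$. So they are joined by longest $m$-paths $\gamma_{m,k}$, $1\le m\le n$, whose list is not scattered.

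Pass to a subsequence along which the parameters in $S^1$ of all the vertices converge. Then $\gamma_{m,k}$ converges to a path $\gamma_m$ from $x$ to $y$ in $M(\sigma)$. Regarded as a function on $(S^1)^m$, the length of a path with $m$ vertices for $(\sigma_k,x_k,y_k)$ converges uniformly to the corresponding function for $(\sigma,x,y)$. Hence $\gamma_m$ is a longest $m$-path, and the list of $\gamma_1,\dots,\gamma_n$ is scattered. But then the list of $\gamma_{1,k},\dots,\gamma_{n,k}$ is scattered for large $k$, a contradiction.
\end{proof}

For distinct $x,y\in\C$, put
\[
\mathcal{A}_n(x,y)=\bigl\{\sigma\in\Sigma_r:\ (\sigma,x,y)\in\mathcal{U}_n\ \text{ or }\ \{x,y\}\not\subset M(\sigma)\bigr\}.
\]

\begin{cor}\label{cor:pair}
Each set $\mathcal{A}_n(x,y)$ is $C^0$ open in $\Sigma_r$. Any countable intersection of such sets is $C^r$ dense in $\Sigma_r$.
\end{cor}

\begin{proof}
The first alternative in the definition is $C^0$ open by Lemma \ref{lem:open}, and the second is $C^0$ open because $M(\sigma)$ is the convex hull of $\sigma$.

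Any curve in $\mathcal{E}_r$ can be made to miss $x$ and $y$ by an arbitrarily small translation. By Lemma \ref{lem:dense}, it can then be approximated by a curve $\sigma$ that still misses $x$ and $y$ and is free for $(x,y)$ of degree at least $1+2+\dots+n$. Either one of $x,y$ lies outside $M(\sigma)$, or both lie in the interior. In the latter case $(\sigma,x,y)\in\mathcal{U}_n$ by Lemma \ref{lem:longest} and Theorem \ref{thm:free}, since paths with different numbers of vertices are distinct. The preimage of $\mathcal{A}_n(x,y)$ in $\mathcal{E}_r$ is therefore open and dense. Now apply the Baire category theorem in $\mathcal{E}_r$ and pass to $\Sigma_r$.
\end{proof}

Intersecting over $n$ alone, and using Lemma \ref{lem:scattered}, we recover the result for a fixed pair of points \cite[Corollary 6.2]{DG}. Intersecting over a dense set of pairs as well gives the main theorem.

\begin{thm}\label{thm:main}
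Let $r\ge2$. There is a set $\mathcal{A}\subset\Sigma_r$ with the following properties.
\begin{enumerate}
\item $\mathcal{A}$ is a dense $G_\delta$ set in the $C^r$ topology. It is a countable intersection of $C^r$ dense sets that are $C^0$ open, and hence $C^2$ open.
\item For each $\sigma\in\mathcal{A}$, there is a dense $G_\delta$ set $\mathcal{R}(\sigma)\subset M(\sigma)\times M(\sigma)$ such that every $(x,y)\in\mathcal{R}(\sigma)$ is joined, for every $n$, by $n$ billiard paths in general position. In particular, every pair in $\mathcal{R}(\sigma)$ is insecure.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathcal{A}$ be the intersection of the sets $\mathcal{A}_n(p,q)$ over all $n\ge1$ and all pairs of distinct points $p,q$ with rational coordinates. Corollary \ref{cor:pair} gives (1).

Fix $\sigma\in\mathcal{A}$, and let $\mathcal{R}_n=\{(x,y):(\sigma,x,y)\in\mathcal{U}_n\}$. This set is open by Lemma \ref{lem:open}. It contains every pair of distinct rational points of $M(\sigma)$, so it is dense in $M(\sigma)\times M(\sigma)$. By the Baire category theorem, $\mathcal{R}(\sigma)=\bigcap_n\mathcal{R}_n$ is a dense $G_\delta$ subset of $M(\sigma)\times M(\sigma)$.

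Given $(x,y)\in\mathcal{R}(\sigma)$, choose a longest $m$-path $\gamma_m$ from $x$ to $y$ for each $m\ge1$. These are billiard paths by Lemma \ref{lem:longest}. For every $n$, the list of $\gamma_1,\dots,\gamma_n$ is scattered, so these paths are in general position by Lemma \ref{lem:scattered}. A point other than $x$ and $y$ thus lies on at most two of the infinitely many paths $\gamma_m$, and $(x,y)$ is insecure.
\end{proof}

\end{document}
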